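# Strategy-Stealing is Non-Constructive in Hex and Y on Empty Planar Boards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nash's proof that the first player wins Hex needs only a planar, symmetric board. The same proof applies to the game of Y on any planar board. We show that in this generality it cannot be made constructive unless $\mathsf P=\mathsf{PSPACE}$: in both games, finding a winning first move on an *empty* board is $\mathsf{PSPACE}$-hard, even when every cell has boundedly many neighbors. We also give an explicit sequence of boards on which *every* winning strategy is $\mathsf{PSPACE}$-hard under randomized reductions. The main step is that Hex on planar boards is $\mathsf{PSPACE}$-complete without any pre-placed stones.

## 1 Introduction

One way to test whether an existence proof is constructive is to ask how hard it is to find the object it promises. Bodwin and Grossman [BG20] applied this test to strategy-stealing. They proved that finding a winning first move is $\mathsf{PSPACE}$-hard in draw-free symmetric Maker-Maker games whose winning sets are described by circuits.

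Their motivating example was Hex, but their hard games are not games of Hex. The winning condition is a Boolean combination of connections on two partly filled boards. This leaves room for a constructive form of Nash's theorem that exploits the actual rules: a single planar board, initially empty, on which each player wants a connection. This paper rules that out.

### 1.1 Connection Games and Strategy-Stealing

We describe a board by the adjacency graph of its regions. A *triangulated disk* is a simple plane graph whose outer face is bounded by a cycle and whose other faces are triangles. The outer vertices are the *sides*, and the others are the *cells*. Two players alternately claim empty cells.

**Definition 1.1 (Hex).** A *Hex board* is a triangulated disk whose outer cycle is a chordless 4-cycle $T,L,B,R$. Red, who moves first, wins by joining $T$ to $B$ with a path of his cells. Blue wins by joining $L$ to $R$ with a path of hers. The board is *symmetric* if some automorphism exchanges $T$ with $L$ and $B$ with $R$.

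**Definition 1.2 (Y).** A *Y board* is a triangulated disk with three sides. A player wins by claiming a connected set of cells adjacent to all three sides.

The usual $n\times n$ rhombus is a symmetric Hex board. The game of Y is due to Milnor and to Schensted and Titus, who also played it on irregular boards [ST75]. In both games, every way of dividing the cells between the players has exactly one winner (see [Gal79, ST75]). This gives the classical result.

**Theorem 1.3 ([Nas52]; folklore in this generality).** *The first player wins on every symmetric Hex board and on every Y board.*

*Proof Sketch.* An extra cell never harms its owner. If the second player had a winning strategy, the first player could make any move and then adopt it, applying the symmetry in the case of Hex. Both would then win, which is impossible. ∎

### 1.2 Our Results

**Definition 1.4 (HexMove, YMove).**

- Input: an empty symmetric Hex board (for HexMove), or an empty Y board (for YMove).
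- Output: a winning first move.

**Theorem 1.5.** *HexMove and YMove are $\mathsf{PSPACE}$-hard. This holds even for boards of bounded degree with exactly one winning first move, which is one of two cells named in the input.*

Since Y is a draw-free Maker-Maker game in which both players have the same winning sets, Theorem 1.5 contains the main theorem of [BG20]. It rests on the following result.

**Theorem 1.6.** *Deciding the winner on an empty Hex board, not necessarily symmetric, is $\mathsf{PSPACE}$-complete, even for bounded degree.*

Hardness of the first move says nothing about a single fixed board, where that move can be memorized. Bodwin and Grossman therefore asked whether a polynomial-size circuit can always play Hex optimally. For planar boards, we show that under a standard assumption a circuit cannot even win from the starting position.

**Theorem 1.7.** *There is a sequence of symmetric Hex boards $U_1,U_2,\dots$ of bounded degree, with $U_n$ computable in time $\mathrm{poly}(n)$, with the following property. If $\sigma$ is any first-player strategy that wins on every $U_n$, then $\mathsf{PSPACE}\subseteq\mathsf{BPP}^\sigma$. In particular, no such $\sigma$ has polynomial-size circuits unless $\mathsf{PSPACE}\subseteq\mathsf{P/poly}$. The same holds for Y.*

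They also asked which notion of hardness is suitable when the only input is the index of the board, written in unary. Let $\mathsf E$ and $\mathsf{ESPACE}$ denote time and space $2^{O(n)}$.

**Corollary 1.8.** *There is a polynomial-time computable sequence of symmetric Hex boards $H_1,H_2,\dots$ such that a winning first move on $H_n$ can be found in time $\mathrm{poly}(n)$ if and only if $\mathsf E=\mathsf{ESPACE}$.*

Our boards are irregular, and **we do not settle the complexity of the empty rhombus itself**. Our results show that an efficient strategy for the rhombus would have to use more than planarity, symmetry and bounded degree.

The difficulty in the proofs is that an empty board has no colors. Every gadget is available to both players, and an empty region with the connectivity needed for computation is normally too hard to analyze. We avoid this analysis by building a board on which each move is forced, apart from designated binary choices. Any deviation loses to an explicit reply. One extra move would destroy such a board, so we then combine four copies into a board whose winner does not depend on who starts.

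### 1.3 Related Work

Even and Tarjan [ET76] proved that Hex on general graphs is $\mathsf{PSPACE}$-complete. The closest earlier result is that of Reisch [Rei81], who proved this for planar graphs and for partly filled rhombi. His planar graphs are not boards in our sense. A non-triangular face stops Red but not Blue, so it acts as a pre-placed blue stone, and Nash's argument does not apply. The hardness results for other connection games in [BJS16] also concern partly played positions.

Another line of work restricts the size of the winning sets. Maker-Maker games are $\mathsf{PSPACE}$-complete already for sets of size four [GS26, Gal25]. Those results concern deciding the outcome on arbitrary hypergraphs.

We borrow several ideas:

- Our links are the virtual connections of Anshelevich [Ans02].
- The outline of our reduction is that of Schaefer's reduction to Geography [Sch78].
- The opening choice between two cells, and the need to remove the dependence on turn order, come from [BG20].
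- Theorem 1.7 uses $\mathsf{IP}=\mathsf{PSPACE}$ [Sha92] in the familiar way, to check the answers of an untrusted oracle.

## 2 Non-Constructiveness on Empty Boards

By planarity the two players cannot both connect. We may therefore let play continue until the board is full. To prove that a player wins, it suffices to show that this player can force a connection. Such a strategy remains valid when cells and edges are added, so we will build a plane graph first and triangulate it at the end.

### 2.1 Links and Tracks

**Links.** Let $x$ be a vertex, $Y$ a vertex or set of vertices, and $C$ a set of empty cells. We say that $C$ *carries a link* from $x$ to $Y$ if a player moving second in $C$ can claim the inner vertices of a path from $x$ to $Y$, even if the opponent may pass. It carries a *weak link* if a player moving first can do so. Neither notion depends on the player's color.

Links with disjoint carriers can be played simultaneously, by answering in the carrier where the opponent has just moved. Any other move is treated as a pass in an unfinished carrier. This gives the standard rules:

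1. An edge is a link. An empty common neighbor is a weak link.
2. Two weak links with the same ends and disjoint carriers form a link.
3. Suppose an empty cell $v$ has links to $x$ and to $Y$, with disjoint carriers not containing $v$. Then there is a weak link from $x$ to $Y$, which begins by claiming $v$.

A link is *firm* if it is an edge, or consists of three weak links with disjoint carriers. By rule 2, a firm link is still a link after the opponent claims any one cell.

**Tracks.** A *front* is a path $(t,l,b,r)$ on four vertices. A *step* adds one cell, which replaces one vertex of the front:

| step | new cell is adjacent to | it replaces | intended owner |
|---|---|---|---|
| $\mathsf t$ | $t,l$ | $t$ | Red |
| $\mathsf l$ | $t,l,b$ | $l$ | Blue |
| $\mathsf b$ | $l,b,r$ | $b$ | Red |
| $\mathsf r$ | $b,r$ | $r$ | Blue |

A word in these letters defines a planar strip, called a *track*. We draw it from left to right. Its boundary consists of the first front, the last front, the *upper row* of successive vertices $t$, and the *lower row* of successive vertices $r$.

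A *run* is a subword $(\mathsf{bl})^6$ or $(\mathsf{lb})^6$. The vertices $t$ and $r$ do not change during a run, and we call them its *banks*. The second through tenth cells of a run form its *band*, which we denote by $[t,r]$.

**Every band carries a firm link between its banks.** To see this, split it into three consecutive triples. In each triple the middle cell is adjacent to one bank. The other two cells are adjacent to the middle cell and to the other bank. So each triple is a weak link.

Most of our tracks are made from the run $P$ and the two *blocks* $\tau$ and $\rho$:
$$P=(\mathsf{bl})^6,\qquad \tau=\mathsf{t\,l}\,P,\qquad \rho=\mathsf{b\,r}\,P .$$
The block $\tau$ changes the upper bank, and $\rho$ changes the lower bank. Each of these three words alternates between the players, starts with Red and ends with Blue. Distinct bands will always be disjoint.

**Forced moves.** A *stone* is a claimed cell or a side, where $T,B$ count as red and $L,R$ as blue. A *tie* is an empty band whose banks are stones of the same color. A stone is *anchored* at a side if it is joined to that side by a sequence of stones of its color, in which consecutive stones are adjacent or are the banks of a tie. A front $(t,l,b,r)$ is *active* if its vertices are anchored at $T,L,B,R$ respectively.

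Consider the two sides of the player who is not on move. An empty cell $v$ outside the ties is *urgent* if, for each of these sides, $v$ has a firm link to the set of stones anchored there. The two carriers must be disjoint from each other and from all ties.

**Lemma 2.1.** *If the player on move does not claim an urgent cell, the opponent can force a connection.*

*Proof.* The opponent claims the cell. Its two links and all ties were firm, so they are still links. Playing them simultaneously joins the cell to both of the opponent's sides. ∎

We now describe a *main line* of play, in which each move claims an urgent cell or makes a permitted choice. The main line enters a band only when its banks have opposite colors. It therefore never touches a tie, and anchored stones remain anchored.

**Lemma 2.2.** *Suppose the first front of a track is active and its other cells are empty. Suppose its word alternates between the players, starts with the player on move, and uses $\mathsf t$ and $\mathsf r$ only inside blocks. Then its cells become urgent in order, and after each is claimed the new front is active.*

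*Proof.* A $\mathsf b$-cell is adjacent to $l$ and $r$, and an $\mathsf l$-cell is adjacent to $t$ and $b$. A $\mathsf t$-cell is adjacent to $l$, and the band of its block links it to $r$. An $\mathsf r$-cell is adjacent to $b$, and the band of its block links it to $t$. Finally, each cell is adjacent to the stone it replaces, so it is anchored at the same side. ∎

### 2.2 Forks, Crossings and Merges

Each of the following gadgets is entered and left at an active front with Red to move. Consecutive gadgets will be separated by a track $\tau\rho$, which replaces all four vertices of the front.

**Forks.** Given a front $(t,l,b,r)$, add a cell $g$ adjacent to $l$ and $b$, and a cell $w$ adjacent to $g$. Attach a track $P$ to the front $(t,l,g,w)$, and another to the front $(w,g,b,r)$. These are the *upper* and *lower branches*. They lie on opposite sides of the edge $gw$, and their bands are $[t,w]$ and $[w,r]$.

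**Lemma 2.3.** *At a fork, Red can make the first front of either branch active, with Red to move. If he claims neither $g$ nor $w$, Blue can force a connection.*

*Proof.* Suppose Red claims $g$. Then $w$ is urgent, by the edge $wg$ and the band $[t,w]$. Once Blue claims it, $[w,r]$ is a tie and $(t,l,g,w)$ is active.

Suppose Red claims $w$. Then $[t,w]$ is a tie, so $g$ is urgent by its edges to $w$ and $b$. Once Blue claims it, $(w,g,b,r)$ is active.

Now suppose Red does something else. Let $p$ and $q$ be the first cells of the upper and lower branches. Neither is in a band.

- If Red has not claimed $p$, Blue claims $w$. It is linked to $l$ by the common neighbors $g$ and $p$, and to $r$ by the firm link $[w,r]$.
- If Red has claimed $p$, Blue claims $g$, which is adjacent to $l$. It has two disjoint weak links to $r$: the cell $q$, and the cell $w$ together with $[w,r]$.

In both cases the ties are still links, and they complete her connection. ∎

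This is a *Red fork*. For a *Blue fork*, first take a step $\mathsf b$, so that Blue is on move. Then use the same construction with branches $(\mathsf{lb})^6\,\mathsf l$. Lemma 2.3 applies with the colors exchanged and the fronts read backward. Each branch ends with Red to move.

**Crossings.** Two tracks can cross, provided that the main line uses only one of them. Call them the *host* and the *guest*, where the guest crosses the host from below to above. At the crossing, the host has the word
$$\tau\rho\,\tau\rho\,\tau\rho\,\rho\,\tau\tau\tau .$$
Name its new upper-row cells $t',l',b',r_1,r_2,r_3$, and its new lower-row cells $t,l,b,r$, in order. After its first block, the host has the bands
$$[t',t],\ [l',t],\ [l',l],\ [b',l],\ [b',b],\ [b',r],\ [r_1,r],\ [r_2,r],\ [r_3,r].$$

Identify the last front of the arriving guest with $(t,l,b,r)$. The guest departs along a track $P\rho\rho$ whose first front is $(t',l',b',r_1)$ and whose two new lower-row cells are identified with $r_2$ and $r_3$. This track has the bands $[t',r_1]$, $[t',r_2]$ and $[t',r_3]$. Both parts of the guest are glued to the host along boundary paths, so the graph is planar.

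**Lemma 2.4.** *If play arrives along the host or the guest, and the rest of the gadget is empty, then a sequence of urgent moves leads to the corresponding exit.*

*Proof.* For the host this is Lemma 2.2. For the guest, $(t,l,b,r)$ is active and play proceeds as follows.

| player | cell | urgent because of | then anchored by |
|---|---|---|---|
| Red | $b'$ | $[b',l]$ and $[b',r]$ | $[b',b]$ |
| Blue | $l'$ | $[l',t]$ and the edge $l'b'$ | $[l',l]$ |
| Red | $t'$ | the edge $t'l'$ and a firm link to $r$ | $[t',t]$ |
| Blue | $r_1$ | $[t',r_1]$ and the edge $r_1b'$ | $[r_1,r]$ |

The firm link in the third row consists of three weak links. The $i$th is the cell $r_i$ together with the bands $[t',r_i]$ and $[r_i,r]$. After these four moves $(t',l',b',r_1)$ is active, and Lemma 2.2 applies to the departing track. ∎

**Merges.** We next reunite two tracks that came from the same fork. Let $r_0$ be the lower vertex of the front at that fork. It is anchored at $R$ whichever branch is played.

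Call the upper track the host, and the lower track the guest. At the merge, the host has the word $\tau\rho\rho\tau\rho$. Name its new upper-row cells $t',l'$ and its new lower-row cells $t,l,b$. After its first block, it has the bands
$$[t',t],\ [t',l],\ [l',l],\ [l',b].$$

Identify $t,l,b$ with the first three vertices of the guest's last front. Extend the host by two steps $\mathsf b,\mathsf l$, and call the new cells $b^*$ and $l^*$. Add the edge $l^*t'$, passing above $l'$. Add the edge $b^*r_0$, passing below everything built since the fork. The exit is a track $P$ with first front $(t',l^*,b^*,r_0)$, and it has the band $[t',r_0]$.

**Lemma 2.5.** *If play arrives along the host or the guest, and the rest of the gadget is empty, then a sequence of urgent moves makes $(t',l^*,b^*,r_0)$ active, with Red to move.*

*Proof.* For the host this follows from Lemma 2.2, since $t'$ and $r_0$ are anchored at $T$ and $R$. For the guest, play proceeds as follows.

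| player | cell | urgent because of | then anchored by |
|---|---|---|---|
| Red | $t'$ | $[t',l]$ and $[t',r_0]$ | $[t',t]$ |
| Blue | $l'$ | the edge $l't'$ and $[l',b]$ | $[l',l]$ |
| Red | $b^*$ | the edge $b^*r_0$ and a firm link to $\{l,l'\}$ | the edge $b^*b$ |
| Blue | $l^*$ | the edges $l^*t'$ and $l^*b^*$ | the edge $l^*l'$ |

It remains to exhibit the firm link in the third row. It runs backward along the unused host. Let $c_0$ be the last cell of the fourth block, and let $d_0$ be the first cell of the fifth. Let $d_1,c_1,\dots,d_6,c_6$ be the run of the fifth block, and put $d_7=b^*$. Then:

- $d_0$ is adjacent to $l$;
- every $c_i$ is adjacent to $l'$;
- $d_{i+1}$ is adjacent to $c_i$ and $d_i$.

By induction, $d_i$ has a link to $\{l,l'\}$ carried by $\{c_j,d_j:j<i\}$. Indeed, $d_{i+1}$ has one weak link through $c_i$, and a disjoint one that begins by claiming $d_i$.

Thus $b^*$ has three disjoint weak links to $\{l,l'\}$: the two just described, and the common neighbor $l^*$. None meets a tie. The cells $c_0$, $d_0$ and $l^*$ are in no band, and the banks of $[l',b]$ have opposite colors. ∎

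### 2.3 Hardness of Deciding the Winner

Let $\Phi$ be a closed quantified Boolean formula in prenex conjunctive normal form, with $m$ clauses. Deciding whether $\Phi$ is true is $\mathsf{PSPACE}$-complete [SM73].

**Lemma 2.6.** *From $\Phi$ one can compute in polynomial time two Hex boards $G$ and $G'$, of bounded degree, whose cells carry the following connections.*

| | $\Phi$ true | $\Phi$ false |
|---|---|---|
| $G$ | weak link from $T$ to $B$ | link from $L$ to $R$ |
| $G'$ | link from $T$ to $B$ | weak link from $L$ to $R$ |

*Proof.* The board $G$ starts at the active front $(T,L,B,R)$.

*Variables.* Attach one gadget for each variable, in quantifier order. It begins with a Red fork if the variable is existential, and with a Blue fork if it is universal. Call the upper branch *false* and the lower branch *true*. The gadget continues as follows.

1. The false branch passes through a track $(\tau\rho)^m$.
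2. The true branch crosses it as the guest, and so becomes the upper track.
3. The true branch passes through a track $(\tau\rho)^m$.
4. The branches merge, with the true branch as the host.

*Mark* the $m$ new upper-row cells in each of steps 1 and 3, one for each clause. All marked cells lie on the upper boundary of the construction. After the gadget has been played, the marked cells of the chosen branch are red, and those of the other branch are empty.

*Clauses.* After the last variable, attach a binary tree of Blue forks with one leaf for each clause. To each leaf attach a binary tree of Red forks with one leaf for each literal of that clause. Draw these trees without crossings.

Each literal in each clause has its own marked cell, on the branch that makes the literal true. Extend the track of its leaf through the outer region to that cell. Route these extensions so that none crosses itself and any two cross at most once, and use a crossing gadget at each intersection. The main line follows only one extension, so Lemma 2.4 applies.

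End each extension with a step $\mathsf b$, and join its marked cell $x$ to all four vertices of the last front $(t,l,b,r)$. If the main line arrives there, Blue is on move.

- If $x$ is red, the path $t,x,b$ and the ties give Red a connection.
- If $x$ is empty, Blue claims it. The path $l,x,r$ and the ties give her a connection.

*Strategies.* In the main line, the players assign the variables in order, Blue chooses a clause, and Red chooses a literal in it. Red connects if the literal is true, and Blue connects otherwise. By Lemmas 2.1–2.5, a player who leaves the main line or passes allows the opponent to force a connection.

So if $\Phi$ is true, Red moving first can force a connection. If $\Phi$ is false, Blue moving second can force one. To obtain $G'$, put one step $\mathsf l$ at the very beginning. The main line then starts with Blue and is otherwise unchanged.

*Triangulation.* Add the edge $TR$ around the construction, so that the outer face is $T,L,B,R$. The graph is connected and has polynomial size. It has bounded degree, because each vertex belongs to boundedly many blocks and gadgets.

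Consider an inner face with boundary walk $v_1,\dots,v_k$, where $k\ge4$. Insert a cycle of new cells $u_1,\dots,u_k$, and join $u_i$ to $v_i$ and $v_{i+1}$, with indices modulo $k$. Triangulate the inside of the new cycle by a zigzag. The result is simple and has bounded degree. The strategies above still work, since a move in a new cell is one more way to leave the main line. ∎

*Proof of Theorem 1.6.* Red wins $G$ exactly when $\Phi$ is true. Membership in $\mathsf{PSPACE}$ follows by searching the game tree. ∎

### 2.4 Hardness of Finding a Winning Move

It is tempting to let the first player choose a role in $G$. This fails, because a player who chooses Blue and then moves first claims the first urgent cell and wins, whatever $\Phi$ is. We need a board on which turn order does not matter.

The corresponding step in [BG20] combines two boards using AND and OR. In the plane, that would require a pre-placed stone between them. We use four boards instead.

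**Lemma 2.7.** *From $\Phi$ one can compute in polynomial time a Hex board $K$ of bounded degree whose cells carry a link from $T$ to $B$ if $\Phi$ is true, and a link from $L$ to $R$ if $\Phi$ is false.*

*Proof.* Inside the outer cycle, place a 4-cycle of cells $T',L',B',R'$. Add the edges $TT'$, $LL'$, $BB'$, $RR'$ and $T'B'$. Four quadrilateral faces remain.

Fill each with a copy of $G$ or $G'$, identifying the sides of the copy with the corners of the face. Orient the copies so that Lemma 2.6 gives the following connections.

| | face | copy | $\Phi$ true | $\Phi$ false |
|---|---|---|---|---|
| 1 | $T,L,L',T'$ | $G'$ | link $T$–$L'$ | weak link $L$–$T'$ |
| 2 | $L,B,B',L'$ | $G$ | weak link $B$–$L'$ | link $L$–$B'$ |
| 3 | $B,R,R',B'$ | $G'$ | link $B$–$R'$ | weak link $R$–$B'$ |
| 4 | $R,T,T',R'$ | $G$ | weak link $T$–$R'$ | link $R$–$T'$ |

Suppose $\Phi$ is true.

- The cell $L'$ is linked to $T$ by face 1. It is linked to $B$ by two weak links, face 2 and the common neighbor $B'$.
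- The cell $R'$ is linked to $B$ by face 3. It is linked to $T$ by face 4 and the common neighbor $T'$.

By rule 3 these give two weak links from $T$ to $B$. Their carriers are disjoint, so they form a link.

Suppose $\Phi$ is false.

- The cell $T'$ is linked to $R$ by face 4, and to $L$ by face 1 and $L'$.
- The cell $B'$ is linked to $L$ by face 2, and to $R$ by face 3 and $R'$.

These give two disjoint weak links from $L$ to $R$, and hence a link. ∎

*Proof of Theorem 1.5.* For each game we build a board with two cells $u,v$ such that:

- **(a)** a player who claims both $u$ and $v$ wins;
- **(b)** if $\Phi$ is true, the owner of $u$ has a link that completes a win, and if $\Phi$ is false, the owner of $v$ has one. The carriers of these links avoid $u$ and $v$.

*For Hex*, place $u$ and $v$ inside the outer cycle, with the edges $uT$, $uL$, $uv$, $vB$ and $vR$. Fill the face $u,L,B,v$ with a copy of $K$, whose sides $T,L,B,R$ become $u,L,B,v$. Fill the face $u,T,R,v$ with its mirror image.

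The reflection that fixes $u$ and $v$ shows that the board is symmetric. Property (a) holds because of the paths $T,u,v,B$ and $L,u,v,R$. If $\Phi$ is true, $u$ is linked to $B$ in one copy and to $R$ in the other. If $\Phi$ is false, $v$ is linked to $L$ in one copy and to $T$ in the other. This gives (b) for either player.

*For Y*, add to $K$ a vertex $S$ adjacent to $T,L,B,R$, so that the outer face is the triangle $T,R,S$. The vertices $u=B$ and $v=L$ are now cells. They are adjacent to each other, $u$ touches the sides $R$ and $S$, and $v$ touches the sides $T$ and $S$. This gives (a), and Lemma 2.7 gives (b).

Now suppose $\Phi$ is true, and consider the first move.

- If the first player claims $u$, he wins by (b).
- If he claims $v$, the second player claims $u$ and wins by (b).
- If he claims another cell $x$, the second player claims $u$. By (a), the first player must answer at $v$. The second player is now on move. She treats $x$ as her opponent's first move in her link, and wins by (b).

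So $u$ is the only winning first move. In the same way, $v$ is the only winning first move when $\Phi$ is false. ∎

*Proof of Corollary 1.8.* This is the standard translation between tally languages and exponential classes [Boo74]. Let $A$ be complete for $\mathsf{ESPACE}$ under polynomial-time reductions with linear output length. Identify strings with positive integers by prefixing a 1.

The language $\{1^n:n\in A\}$ is in $\mathsf{PSPACE}$. So we can compute from $1^n$ a formula that is true exactly when $n\in A$. Let $H_n$ be its symmetric board. Finding the winning move in time $\mathrm{poly}(n)$ puts $A$ in $\mathsf E$, and so $\mathsf E=\mathsf{ESPACE}$.

Conversely, the set of pairs $(n,i)$, written in binary, such that cell $i$ is a winning first move on $H_n$ is in $\mathsf{ESPACE}$. If it is in $\mathsf E$, we can find the move in time $\mathrm{poly}(n)$. ∎

### 2.5 Hardness of Every Winning Strategy

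The plan is to let the second player write a formula on the board with her own moves, and make the first player evaluate it. The board $K$ gives him several attempts, so his first answer need not be correct. We therefore also require him to prove his answer.

**Theorem 2.8 ([Sha92]; see also [FGMSZ89]).** *Every language in $\mathsf{PSPACE}$ has an interactive proof of polynomial length in which the verifier sends uniformly random bits and then applies a polynomial-time test to the transcript. On a member of the language, the prover can pass the test for every choice of the random bits. On a non-member, every prover passes with probability at most $1/100$.*

*Proof of Theorem 1.7.* Apply Theorem 2.8 to the language of pairs $(z,a)$, where $z$ encodes a quantified Boolean formula and $a$ is its truth value. Malformed encodings count as false. For $|z|=n$, form
$$\Psi_n=\forall z\;\exists a\;\exists\pi_1\,\forall\gamma_1\cdots\exists\pi_k\,\forall\gamma_k\;\exists y\;\;\varphi .$$
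Here $\pi_i$ and $\gamma_i$ are the messages of the prover and the verifier. The CNF $\varphi$ says that $y$ lists the gate values of an accepting run of the verifier's test. The formula $\Psi_n$ is true, and it is computable in time $\mathrm{poly}(n)$. Let $U_n$ be its board from the proof of Theorem 1.5, for either game.

Given $z$, we play as the second player against $\sigma$. It must open with $u$, and we answer with $v$. We then follow the strategy of Lemma 2.7 for a false formula, in the copy of $K$ where this would complete our connection.

That strategy calls on substrategies in four copies of $G$ and $G'$. In each copy we take Blue's part as follows:

- assign the given string to $z$;
- choose the bits of each $\gamma_i$ at random when they are reached;
- choose a false clause, if there is one;
- punish any departure from the main line, as in Section 2.3.

All of this takes polynomial time. The substrategy obtains its connection unless the main line in that copy completes an assignment satisfying $\varphi$.

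Since $\sigma$ wins, our substrategies cannot all succeed. So some copy produces an accepted transcript. We stop at the first one and output its bit $a$.

Fix one copy. Together, $\sigma$ and our play in the other copies form a randomized prover, which faces fresh random bits in this copy. The probability that this copy accepts the wrong value of $a$ is therefore at most $1/100$. Our total error is at most $4/100$, and hence $\mathsf{PSPACE}\subseteq\mathsf{BPP}^\sigma$.

If $\sigma$ has polynomial-size circuits, then $\mathsf{PSPACE}\subseteq\mathsf{BPP/poly}=\mathsf{P/poly}$. ∎

## 3 Open Questions

**Regular Boards.** The empty rhombus remains the main open case. An intermediate goal is to prove Theorem 1.7 for patches of one fixed periodic tiling. Our main line needs all four sides to be close together at the start, so this will require a new idea if the sides are placed in the usual way.

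**Small Degree.** We have not tried to optimize the degree bound. For which $\Delta$ is YMove hard when every cell has at most $\Delta$ neighbors? The case $\Delta=6$ includes the triangular board of hexagons.

**Chomp.** The other standard example of strategy-stealing is Chomp. Is finding a winning first move hard on a full box of some fixed dimension, with side lengths given in binary?
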